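# Every conjugacy class of a Coxeter group has a rational Poincaré series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every conjugacy class, ordinary or twisted, of every Coxeter group of finite rank has a rational length generating function. This holds with unequal parameters and with prescribed descent sets. The growth rate of a class is at most the square root of that of the group. Rationality was known for twisted involutions and for affine groups. We also answer a question of Marberg and White: their series $T_{\tilde W}(s,q)$ is a polynomial only in type $A$.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite, with length function $\ell$ and root system $\Phi$. Let $\sigma\in\operatorname{Aut}(W,S)$ be a diagram automorphism. The *$\sigma$-twisted conjugacy class* of $x\in W$ is $\{ux\sigma(u)^{-1}:u\in W\}$.

The Poincaré series $P_W(q)=\sum_x q^{\ell(x)}$ is rational, and so is the corresponding series $F_{W,\sigma}(q)$ of the fixed points of $\sigma$ [St]. The best previous results on conjugacy classes are these.

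* De Man [dM1] proved that the series of the set of reflections is rational, answering a question of Stembridge.
* For $\sigma^2=1$, Lusztig [Lu] proved that one particular weighted sum over the classes of twisted involutions equals $P_W(q^2)/F_{W,\sigma}(q)$. Marberg and White [MW] introduced two-variable refinements $L^J_{W,\sigma}(s,q)$, and found $q$-Chebyshev polynomials in affine type $A$.
* Evetts and Lathouwers [EL] proved rationality for twisted conjugacy classes of virtually abelian groups. This covers affine Weyl groups.
* De Man [dM2] recently proved rationality for every class of twisted involutions in every Coxeter group.

We remove the restrictions on the group, the element and the automorphism.

Take indeterminates $q_s$ ($s\in S$), with $q_s=q_t$ when $s$ and $t$ are conjugate in $W$. Put $\mathbf q(x)=q_{s_1}\cdots q_{s_k}$ for a reduced word $x=s_1\cdots s_k$. Call a subset of $W$ *constructible* if it is a finite Boolean combination of sets
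$$\{x: x\alpha>0\},\qquad \{x:x^{-1}\alpha>0\},\qquad \{x:x\alpha=\beta\}\qquad(\alpha,\beta\in\Phi).$$
Examples are $W$ itself, descent classes, and sets of minimal double coset representatives. Let $\lambda=\lim_k\#\{x:\ell(x)\le k\}^{1/k}$ be the growth rate of $W$.

**Theorem A.** *Let $C$ be any twisted conjugacy class of $W$, and let $E\subseteq W$ be constructible. Then $\sum_{x\in C\cap E}\mathbf q(x)$ is a rational function. When all $q_s=q$, it has no pole in the disc $|q|<\lambda^{-1/2}$.*

The radius is best possible in general: for the swap of $W\times W$, the twisted class of the identity has series $P_W(q^2)$.

Twists of higher order count polygons in the Cayley graph by their side lengths.

**Corollary B.** *For every $k\ge1$ and every conjugacy class $C$ of $W$, the series*
$$\sum_{x_1\cdots x_k\in C}q_1^{\ell(x_1)}\cdots q_k^{\ell(x_k)}$$
*is rational. In particular, so is $\sum_{x,y\in W}a^{\ell(x)}b^{\ell(y)}c^{\ell(xy)}$.*

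Indeed, the index set is one twisted class of $W^k$ for the cyclic shift.

Marberg and White ask whether their normalized series $T_{\tilde W}(s,q)$ remains a polynomial with nonnegative coefficients outside type $A$. The definitions are recalled in Section 5.

**Theorem C.** *The series $L^J_{W,\sigma}(s,q)$ is rational for all $W$, all $J\subseteq S$ and all $\sigma$ with $\sigma^2=1$. For an irreducible affine Weyl group $\tilde W$, the series $T_{\tilde W}(s,q)$ is a polynomial if and only if $\tilde W$ has type $A$.*

**Method.** We regard the series as a finitely additive measure on a compactification of $W$. The points near which it fails to be rational form a compact set $\Sigma$. Two mechanisms force rationality locally: a fixed point gives a geometric series, and endless two-sided cancellation gives a finite linear system. The main work is to show that one of them is available at every boundary point of a class. Baire's theorem then gives $\Sigma=\varnothing$. Unlike [dM2] and [EL], the argument does not produce explicit formulas.

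We use the dominance order [BH, Fu], the imaginary cone [Dy2] and limit roots [HLR]. The dichotomy between flat and steep chains below is in the spirit of Caprace's work on parallel walls [Ca].

## 2. Chains of roots

The group $\hat W=W\rtimes\operatorname{Aut}(W,S)$ acts faithfully on the standard geometric representation $V=\bigoplus_s\mathbb R\alpha_s$. It preserves $\Phi$ and the usual form, for which $(\alpha_s,\alpha_s)=1$.

Write $\operatorname{ht}v$ for the sum of the coordinates of $v$, and $v\ge0$ if they are all nonnegative. For $x\in\hat W$ put
$$N(x)=\{\alpha\in\Phi^+:x^{-1}\alpha<0\},\qquad \ell(x)=|N(x)|.$$
For $J\subseteq S$, let $V_J$ be the span of $\{\alpha_s:s\in J\}$, and let $J^\perp=\{s:\alpha_s\perp V_J\}$. A *parabolic subspace* is a subspace $uV_J$ with $u\in W$.

A root $\alpha$ *dominates* a root $\beta$, written $\beta\preceq\alpha$, if $u\alpha<0$ implies $u\beta<0$ for all $u\in W$. This partial order is $\hat W$-invariant and is reversed by negation. Put $\Delta(\alpha)=\{\beta\in\Phi^+:\beta\preceq\alpha\}$, a finite set. Each $N(x)$ is downward closed in $\Phi^+$.

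We use the following known facts.

* **(R1)** Roots have connected support. The nonzero coordinates of a positive root are at least $1$ [Br]. Only finitely many roots have height in a given bounded interval [HLR].
* **(R2)** Two roots are comparable if and only if $(\alpha,\beta)\ge1$. For each $m$, only finitely many positive roots have $|\Delta(\alpha)|\le m$ ([BH]; [Fu, Lemma 3.2, Corollary 3.9]).
* **(R3)** Two roots in the same $N(x)$ satisfy $(\alpha,\beta)>-1$, since otherwise their positive span contains infinitely many roots. Every infinite set of positive roots contains two distinct roots with $|(\alpha,\beta)|\ge1$ [NR].

Define cones
$$\mathcal K=\{v\ge0:(v,\alpha_s)\le0\ \ \forall s\},\qquad \mathcal Z=W\mathcal K,\qquad \mathcal P=\{v:uv\ge0\ \ \forall u\in W\}.$$
Induction on $\ell(u)$ gives $uv-v\ge0$ for $v\in\mathcal K$. Hence
$$\mathcal Z\subseteq\mathcal P\qquad\text{and}\qquad(\mathcal Z,\mathcal P)\le0.$$
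Two further facts are immediate.

* **(P1)** If $v,v'\in\mathcal P$ and $v+v'$ lies in a parabolic subspace, then so do $v$ and $v'$.
* **(P2)** If $\eta\in\mathcal P$, $\beta\in\Phi^+$ and $(\beta,\eta)>0$, then $\operatorname{supp}\beta\subseteq\operatorname{supp}\eta$, because $s_\beta\eta\ge0$.

**Lemma 1** (cf. [Dy2]). *If $\beta\prec\alpha$, there is $u\in W$ such that $u(\alpha-\beta)$ lies in $\mathcal K$, its support $J$ is connected, and $u\alpha,u\beta\in V_J$. In particular $\operatorname{ht}\beta<\operatorname{ht}\alpha$.*

*Proof.* Among the $u$ with $u\alpha>0>u\beta$, choose one minimizing the height of $v=u\alpha-u\beta$. The positive roots $u\alpha$ and $-u\beta$ both pair with $v$ to give $1-(\alpha,\beta)\le0$. If $(v,\alpha_s)>0$, then $\alpha_s$ is neither of them, and $su$ contradicts minimality. So $v\in\mathcal K$. Its support is the union of the supports of two non-orthogonal roots, so it is connected. ∎

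### Affine subsystems

An *affine subsystem* is a set $A=\Phi\cap uV_J$, where $J$ is of irreducible affine type (including $\tilde A_1$). The form is positive semidefinite on the span $V_A$, with radical $\mathbb R\delta_A$. We normalize $\delta_A\in\mathcal Z$ by $\min_{u\in W}\operatorname{ht}(u\delta_A)=1$. Then $x\delta_A=\delta_{xA}$ for $x\in\hat W$.

Modulo $\mathbb R\delta_A$, the set $A$ falls into finitely many *parallel classes*. Each is a progression $\alpha+c\mathbb Z\delta_A$, totally ordered by dominance.

* **(A1)** A root $\gamma$ satisfies $(\gamma,\delta_A)=0$ if and only if $\gamma\in A$ or $\gamma\perp A$. The nonzero values of $|(\gamma,\delta_A)|$ are bounded away from $0$. Only finitely many positive roots have $(\gamma,\delta_A)>0$.
* **(A2)** If $(\delta_A,\delta_B)=0$, then $A=B$ or $A\perp B$.

To prove these, assume $V_A=V_J$. Then $(\alpha_s,\delta_A)$ is zero for $s\in J\cup J^\perp$ and negative otherwise, so (A1) follows from (R1). For (A2), let $\gamma\in B$. The parallel classes of $\gamma$ and $-\gamma$ both contain positive roots, which forces $(\gamma,\delta_A)=0$. By (A1) and irreducibility, $B\subseteq A$ or $B\perp A$. Symmetry finishes the proof.

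### Flat and steep chains

A *chain* is an infinite sequence $\alpha_1\prec\alpha_2\prec\cdots$ of positive roots. It is *flat* if $(\alpha_i,\alpha_j)=1$ for all $i\ne j$, and *steep* if $(\alpha_i,\alpha_j)>1$ for all $i\ne j$.

**Lemma 2.** *Let $(\alpha_i)$ be a chain. Choose $m$ so that $\alpha_1,\dots,\alpha_m$ span the span of the chain. Put $v=\alpha_m-\alpha_1$, take $u$ and $J$ for this difference from Lemma 1, and put $L=u^{-1}V_J$.*

*(a) A flat chain lies in one parallel class of an affine subsystem.*

*(b) If the chain is steep, then $\{s:(uv,\alpha_s)=0\}=J_0\cup J^\perp$, where $J_0\subset J$ generates a finite group. The vector $v$ is an interior point of $\mathcal Z\cap L$ in $L$. Moreover, $L$ is the smallest parabolic subspace containing the chain.*

*Proof.* We have $\alpha_1\in L$ and $v=\sum_{i<m}(\alpha_{i+1}-\alpha_i)$. By (P1), the chain lies in $L$.

(a) Here $(v,v)=0$, so $(uv,\alpha_s)=0$ for all $s\in J$. By Perron–Frobenius, $J$ is affine. The differences $\alpha_i-\alpha_j$ are isotropic, so they lie in the radical of $L$.

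(b) Here $(v,v)<0$, so $J_0=\{s\in J:(uv,\alpha_s)=0\}$ is a proper subset of $J$. Let $K$ be a component of $J_0$, and let $v_K$ be the part of $uv$ supported on $K$. Then $(v_K,\alpha_s)\ge0$ for all $s\in K$. The inequality is strict for some $s$, since $J$ is connected. By Perron–Frobenius the form is positive definite on $V_K$. So $W_{J_0}$ is finite.

If $v'\in V_J$ is close to $uv$, then so are all its $W_{J_0}$-translates. One of them pairs nonpositively with every $\alpha_s$, $s\in J_0$, and this translate lies in $\mathcal K$. So $v$ is interior. By (P1), every parabolic subspace containing $v$ therefore contains $L$. ∎

Call $L$ the *hull* of the steep chain. Call a steep chain *stable* if all its tails have the same hull and $\alpha_i/\operatorname{ht}\alpha_i$ converges. Every steep chain has a stable subchain. Its *limit* $\eta$ is a nonzero isotropic vector in $\mathcal P\cap L$. The image of a stable chain under an element of $\hat W$ is a stable chain once finitely many terms are discarded.

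**Lemma 3.** *(a) A stable steep chain satisfies $(\alpha_i,\eta)>0$ for all $i$.*

*(b) Let $(\alpha_i)$ and $(\alpha'_j)$ be stable steep chains with $(\alpha_i,\alpha'_j)>-1$ for all $i,j$. Then their hulls $L,L'$ are equal or orthogonal.*

*Proof.* (a) With the notation of Lemma 2, $(v,\eta)\le0$. Equality would put the isotropic vector $u\eta$ in the positive definite space $V_{J_0}$. So $(\alpha_1,\eta)>(\alpha_m,\eta)\ge0$. Apply this to every tail.

(b) Let $\eta'$ be the limit of the second chain. The numbers $(\alpha_i,\eta')$ are nonnegative by hypothesis and nonincreasing by Lemma 1.

Suppose they are all positive. Move $L'$ to standard position and apply (P2). All but finitely many $\alpha_i$ lie in $L'$, so $L\subseteq L'$.

Otherwise they vanish on a tail. Apply Lemma 2 to that tail. Then $(v,\eta')=0$, so $u\eta'$ is supported on $J_0\cup J^\perp$. By (a) and (P2), so are all but finitely many $u\alpha'_j$. Since roots have connected support and $W_{J_0}$ is finite, all but finitely many $u\alpha_j'$ lie in $V_{J^\perp}$. Hence $uL'\subseteq V_{J^\perp}$ and $L'\perp L$.

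Thus $L\subseteq L'$ or $L\perp L'$, and symmetry finishes the proof. ∎

## 3. Localizing rationality

Identify $W$ with the coset $X=W\sigma\subseteq\hat W$ by $x\mapsto x\sigma$, and put $\mathbf q(x\sigma)=\mathbf q(x)$. Constructible sets keep the same description. The twisted class becomes
$$C=\{zgz^{-1}:z\in W\}\qquad\text{for some }g\in X.$$

Let $\bar\Phi=(\Phi^+\cup\{+\infty\})\sqcup(\Phi^-\cup\{-\infty\})$ be the disjoint union of the one-point compactifications of the discrete sets $\Phi^\pm$. Embed $X$ in $\bar\Phi^\Phi\times\bar\Phi^\Phi$ by $w\mapsto(w,w^{-1})$, and let $\bar X$ be the closure. Write the coordinates of $\omega\in\bar X$ as $\omega\alpha$ and $\omega^{-1}\alpha$.

The space $\bar X$ is compact and metrizable, and the points of $X$ are isolated. The clopen sets form a countable base. They are exactly the closures of the constructible subsets of $X$.

Each element of $W$ changes only finitely many signs of roots, so it acts continuously on $\bar\Phi$, fixing $\pm\infty$. For $a,b\in W$, the map $w\mapsto awb$ therefore extends to a homeomorphism of $\bar X$. The Laurent monomial $\mathbf q(awb)/\mathbf q(w)$ extends to a locally constant function, as one checks for simple reflections. So does its degree
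$$d_{a,b}(w)=\ell(awb)-\ell(w).$$

We prove both assertions of Theorem A at once. For the first, let $\mathcal R$ be the field of rational functions in the $q_s$. For the second, set all $q_s=q$ and let $\mathcal R$ be the ring of rational functions with no pole in $0<|q|<\lambda^{-1/2}$. In either case $\mathcal R$ contains the Laurent polynomials. It also contains $(1-m)^{-1}$ for every Laurent monomial $m$ of nonzero degree.

For $Y\subseteq X$ and clopen $E\subseteq \bar X$, put
$$\mu_Y(E)=\sum_{w\in Y\cap E}\mathbf q(w).$$
Call $E$ *good* if $\mu_Y(E')\in\mathcal R$ for all clopen $E'\subseteq E$. Let $\Sigma(Y)$ be the complement of the union of the good sets. It is a compact subset of $\bar Y\setminus X$. By compactness, every clopen set disjoint from $\Sigma(Y)$ is good. So **Theorem A says that $\Sigma(C)=\varnothing$.**

For $a,b\in W$ and $D$ clopen, we have
$$\Sigma(aYb)=a\Sigma(Y)b,\qquad \Sigma(Y\cap D)=\Sigma(Y)\cap D.\tag{1}$$

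Call a closed set $F$ *negligible for $Y$* if $F\cap\Sigma(Y)$ is nowhere dense in $\Sigma(Y)$. To prove that $F$ is negligible, it suffices to show that
$$\mu_Y(E)\in\mathcal R\quad\text{for every clopen }E\text{ with }E\cap\Sigma(Y)\subseteq F.\tag{2}$$
Indeed, every such $E$ is then good, and so misses $\Sigma(Y)$.

**Lemma 4 (fixed points).** *For $t\in W$, the closed set*
$$F_t=\{\omega:t^{-1}\omega t=\omega,\ d_{t^{-1},t}(\omega)\ne0\}$$
*is negligible for $C$.*

*Proof.* Let $E$ be as in (2). After subdividing, we may assume that $\mathbf q(t^{-1}wt)/\mathbf q(w)$ is a constant $m$ on $E$, and that $E$ meets $\Sigma(C)$. Then $m$ has nonzero degree. By (1), the sets $E$ and $t^{-1}Et$ have the same intersection with $\Sigma(C)$. Hence
$$(1-m)\mu_C(E)=\mu_C(E)-\mu_C(t^{-1}Et)\in\mathcal R.\qquad∎$$

The second mechanism needs a finiteness statement. For words $a,b$ in $S$, of lengths $|a|,|b|$, put
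$$E_{a,b}=\{\omega: a\omega b\in E,\ d_{a,b}(\omega)=|a|+|b|\}.$$

**Lemma 5.** *For each clopen $E$, there are only finitely many distinct sets $E_{a,b}$.*

*Proof.* A regular language has finitely many two-sided quotients. So it suffices to show that the reduced words of the elements of a constructible subset of $W$ form a regular language.

The language of all reduced words is regular ([BH]; [BB, §4.8]). Equivalently, there are finitely many sets
$$\operatorname{Cone}(a)=\{x:\ell(ax)=\ell(a)+\ell(x)\}=\{x:N(x)\cap N(a^{-1})=\varnothing\}.$$
Regularity is preserved by Boolean operations and by reversal. By the Myhill–Nerode theorem, it remains to show that the next two sets have finitely many left quotients.

*The set $\{x:\alpha\in N(x)\}$, where $\alpha>0$.* If $\alpha\in N(a)$, its quotient by $a$ is $\operatorname{Cone}(a)$. Otherwise the quotient is $\{x\in\operatorname{Cone}(a):a^{-1}\alpha\in N(x)\}$. If this contains some $x$, then $\Delta(a^{-1}\alpha)\subseteq N(x)$, so $a\Delta(a^{-1}\alpha)\subseteq\Delta(\alpha)$. By (R2), there are finitely many possibilities for $a^{-1}\alpha$.

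*The set $\{x:x\alpha=\beta\}$.* Its quotient by $a$ is $\{x\in\operatorname{Cone}(a):x\alpha=a^{-1}\beta\}$. Suppose this contains $x$. Each positive root $\gamma$ has $a\gamma>0$ or $x^{-1}\gamma>0$. Therefore
$$|\Delta(\pm a^{-1}\beta)|\le|\Delta(\pm\beta)|+|\Delta(\pm\alpha)|.$$
Again (R2) leaves finitely many possibilities for $a^{-1}\beta$. ∎

Given $J\subseteq S$ and $\theta\in\operatorname{Aut}(W,S)$, let $W_J$ act on $\bar X$ by $u*\omega=u\,\omega\,\theta(u)^{-1}$. Let $U$ be the clopen set on which $d_{s,\theta(s)}=-2$ for some $s\in J$. Define the closed set
$$F_{J,\theta}=\{\omega:W_J*\omega\subseteq U\}.$$

**Lemma 6 (cancellation).** *If $W_J*Y=Y$, then $F_{J,\theta}$ is negligible for $Y$.*

*Proof.* Order $J$. Let $U_s\subseteq U$ be the set on which $s$ is the least element with $d_{s,\theta(s)}=-2$. For clopen $E$, put
$$T_sE=s*(E\cap U_s)=E_{s,\theta(s)}\cap(U_s)_{s,\theta(s)}.$$
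Then
$$\mu_Y(E)=\mu_Y(E\setminus U)+\sum_{s\in J}q_sq_{\sigma\theta(s)}\,\mu_Y(T_sE).\tag{3}$$

Let $E$ be as in (2). Every iterate $E'=T_{s_k}\cdots T_{s_1}E$ is an intersection of sets of the forms $E_{a,b}$ and $(U_s)_{a,b}$. By Lemma 5, there are finitely many iterates.

Both $\Sigma(Y)$ and $F_{J,\theta}$ are $W_J$-invariant. So each iterate satisfies $E'\cap\Sigma(Y)\subseteq F_{J,\theta}\subseteq U$, which gives $\mu_Y(E'\setminus U)\in\mathcal R$. Applying (3) to the nonempty iterates yields a finite system
$$(1-M)\mathbf x=\mathbf b,$$
where $\mathbf b$ has entries in $\mathcal R$ and $M$ has polynomial entries without constant term. This proves (2) for the first choice of $\mathcal R$.

For the second choice, write $M=q^2M_0$. We need the spectral radius of $M_0$ to be at most $\lambda$. A row sum of $M_0^k$ counts the words $s_1\cdots s_k$ with $T_{s_k}\cdots T_{s_1}E'\ne\varnothing$.

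Take such a word and put $u=s_1\cdots s_k$. There is $w\in X$ whose length drops by $2$ under each successive $s_i*$, with $s_i$ the least possible choice each time. Then $\ell(u^{-1}w\theta(u))=\ell(w)-2k$. So $\ell(u)=k$, and every reduced word of $u$ lowers the length by $2$ at each step. Hence $s_1\cdots s_k$ is the lexicographically first reduced word of $u$. The row sums are therefore at most $\#\{u:\ell(u)=k\}$, as required. ∎

The next proposition is the core of the paper.

**Proposition 7.** *Every $\omega\in\bar C\setminus X$ satisfies one of the following.*

1. *$\omega\in F_t$ for some $t\in W$.*
2. *There are a clopen set $D\ni\omega$, elements $a,b\in W$ and a pair $(J,\theta)$ such that $Y=a(C\cap D)b$ satisfies $W_J*Y=Y$, and $a\omega b\in F_{J,\theta}$.*

*Proof of Theorem A.* By Lemmas 4 and 6 and by (1), the sets $F_t$, and the sets $D\cap a^{-1}F_{J,\theta}b^{-1}$ arising in the second alternative, are negligible for $C$. There are countably many of them, and they cover $\Sigma(C)$. By Baire's theorem, the compact set $\Sigma(C)$ is empty. ∎

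## 4. Proof of Proposition 7

Choose $w_n\in C$ converging to $\omega$. Write $w_n=z_ngz_n^{-1}$ with $z_n\in W$ **as short as possible**. Then $\ell(z_n)\to\infty$.

Fix a nonprincipal ultrafilter on the indices $n$. Statements involving $n$ are meant to hold on a set in the ultrafilter, and limits in $n$ are taken along it. In particular, a sequence taking finitely many values is *constant*. For positive sequences:

* $a_n\gg b_n$ means $a_n/b_n\to\infty$;
* $a_n\gtrsim b_n$ means that $b_n/a_n$ is bounded;
* $a_n\asymp b_n$ means that both ratios are bounded.

The $\asymp$-classes, called *orders*, are totally ordered.

### 4.1. Two general lemmas

**Lemma 8.** *Let $\alpha_i$ be distinct positive roots with $\omega\alpha_i=-\infty$ and $\alpha_i/\operatorname{ht}\alpha_i\to\eta$. Then $\omega\beta=-\infty$ for every root $\beta$ with $(\beta,\eta)>0$. The same holds with $\omega^{-1}$ in place of $\omega$.*

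*Proof.* Fix $i$ so large that $c=(\beta,\alpha_i)\ge1$ and $\gamma=s_\beta\alpha_i=\alpha_i-2c\beta$ is positive. If $\omega\beta\ne-\infty$, then $\operatorname{ht}(w_n\beta)$ is bounded below, so $w_n\gamma<0$. Thus $\alpha_i,\gamma\in N(w_n^{-1})$. But $(\alpha_i,\gamma)=1-2c^2\le-1$, contrary to (R3). ∎

Put
$$I=\{\alpha\in\Phi^+:\alpha\in N(z_n)\text{ for almost all }n\}.$$

**Lemma 9.** *Let $\Psi$ be the set of roots lying in a finite union of pairwise orthogonal parabolic subspaces. If $w_n\Psi=\Psi$ and $w_n|_\Psi$ is constant, then $I\cap\Psi$ is finite.*

*Proof.* The reflections in $\Psi$ generate a Coxeter group $W'$ of finite rank, with root system $\Psi$ and positive roots $\Psi\cap\Phi^+$ [Dy1].

Put $k_n=|N(z_n)\cap\Psi|$. If $k_n>0$, then $N(z_n)$ contains a simple root of $\Psi$. Left multiplication by its reflection shortens $z_n$ and lowers $k_n$ by one. Iterating gives
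$$z_n=c_ny_n,\qquad c_n\in W',\qquad N(y_n)\cap\Psi=\varnothing,\qquad \ell(y_n)\le\ell(z_n)-k_n.$$

Conjugation by $w_n$ is a constant automorphism $\varphi$ of $W'$. Put $e_n=c_n^{-1}\varphi(c_n)$, so that $e_nw_n=y_ngy_n^{-1}$. Since $y_n^{-1}$ preserves signs on $\Psi$, this element makes at most $\ell(g)$ positive roots of $\Psi$ negative. As $w_n|_\Psi$ is constant, $e_n$ has bounded length in $W'$. So $e_n$ is constant.

Fix an index $m$ at which these constant values are attained. Then $\varphi$ fixes $c_mc_n^{-1}$, so this element commutes with $w_n$. Hence $c_mc_n^{-1}z_n=c_my_n$ also conjugates $g$ to $w_n$. Minimality of $z_n$ gives $k_n\le\ell(c_m)$. ∎

### 4.2. Sizes of chains

We first record a way of producing chains.

> **(★)** If $D_n\subseteq N(z_n)$ is downward closed in $\Phi^+$ and $|D_n|\to\infty$, then there is a flat chain or a stable steep chain each of whose terms lies in $D_n$ for almost all $n$.

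To see this, list $D_n$ by increasing height. The $j$th term dominates at most $j$ positive roots, so it is constant by (R2). This gives infinitely many roots, with pairwise products greater than $-1$. Ramsey's theorem, (R2) and (R3) give the chain.

In particular, $I$ contains a flat or steep chain.

Define the linear form $h_n(v)=\operatorname{ht}(z_n^{-1}v)$. It is negative on $N(z_n)$ and positive on $\mathcal P\setminus\{0\}$. We have $z_n^{-1}w_n^{\pm1}=g^{\pm1}z_n^{-1}$, and $|\operatorname{ht}|$ agrees with the $\ell^1$-norm on $\Phi\cup\mathcal P$. Hence
$$|h_n(w_n^{\pm1}v)|\asymp|h_n(v)|\qquad(0\ne v\in\Phi\cup\mathcal P).\tag{4}$$

Define the *size* of a chain in $I$ as follows.

* For a flat chain with affine subsystem $A$, it is the order of $h_n(\delta_A)$.
* For a steep chain, it is the eventual order of the sequences $|h_n(\alpha_i)|$, which decrease with $i$.

Fixed vectors on which $|h_n|$ has pairwise different orders are linearly independent. So only finitely many orders occur, and the size is well defined. For the same reason there is a **largest size** among the flat and steep chains in $I$. Represent it by a sequence $\kappa_n$.

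**Lemma 10.** *Let $\gamma_n\prec\gamma'_n$ lie in $N(z_n)$, with $\operatorname{ht}\gamma_n\to\infty$. Then $I$ contains one of the following:*

*(a) a steep chain of size $\gg|h_n(\gamma'_n)|$;*

*(b) a flat chain of size $\gtrsim|h_n(\gamma'_n)|$;*

*(c) a flat chain whose affine subsystem $A$ satisfies $\gamma'_n\in A$ and $\gamma'_n-\gamma_n\in\mathbb R\delta_A$.*

*Proof.* By (R2), we may apply (★) to $\Delta(\gamma_n)$. This gives a chain $(\beta_j)$ in $I$ with $\beta_j\preceq\gamma_n$.

Suppose it is stable and steep. For $i<j$, put $c=(\beta_i,\beta_j)$. The vector $s_{\beta_j}(\beta_j-\beta_i)=(2c-1)\beta_j-\beta_i$ lies in $\mathcal P$. Therefore
$$|h_n(\beta_i)|\ge(2c-1)|h_n(\beta_j)|\ge(2c-1)|h_n(\gamma'_n)|.$$
For fixed $i$, Lemma 3(a) shows that $c\to\infty$ as $j\to\infty$. This gives (a).

Suppose it is flat, with subsystem $A$. Since $\gamma'_n-\beta_1\in\mathcal Z$, we have $(\gamma'_n,\delta_A)\le0$. If the inequality is strict, then $h_n(s_{\gamma'_n}\delta_A)\ge0$ reads
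$$h_n(\delta_A)\ge2\,|(\gamma'_n,\delta_A)|\,|h_n(\gamma'_n)|,$$
and (A1) gives (b).

If equality holds, then $\gamma'_n\in A$ by (A1), because $(\gamma'_n,\beta_1)\ge1$. Apply (P1) to $\gamma'_n-\beta_1=(\gamma'_n-\gamma_n)+(\gamma_n-\beta_1)$. It shows that $\gamma'_n-\gamma_n\in V_A$. This vector has nonpositive square, so it lies in $\mathbb R\delta_A$. This gives (c). ∎

### 4.3. First case: no flat chain in $I$ has size $\kappa_n$

We prove the second alternative of Proposition 7. Call a stable steep chain in $I$ *leading* if $|h_n(\alpha_i)|\asymp\kappa_n$ for all $i$. Leading chains exist in this case.

**Claim.** *Let $(\alpha_i)$ be leading, with hull $L$, and let $\epsilon=\pm1$. Then either*

*(i) $\omega^\epsilon\alpha_i=-\infty$ for all $i$, or*

*(ii) $w_n^\epsilon$ is constant on $L$ and maps a tail of the chain to a leading chain.*

Suppose $w_n^\epsilon\alpha_i<0$ for each $i$. Then $-w_n^\epsilon\alpha_i$ dominates the positive root $-w_n^\epsilon\alpha_j$ for each fixed $j>i$. So it cannot be constant, and (i) holds. The same reasoning shows that $z_n^{-1}\alpha_i\to-\infty$ for each $i$.

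Otherwise $w_n^\epsilon\alpha_i>0$ for all large $i$. These roots lie in $N(z_n)$, since $z_n^{-1}w_n^\epsilon\alpha_i=g^\epsilon z_n^{-1}\alpha_i\to-\infty$.

Consider the pair $w_n^\epsilon\alpha_i\prec w_n^\epsilon\alpha_{i+1}$. By (4), the choice of $\kappa_n$ and the case assumption, conclusions (a) and (b) of Lemma 10 fail for it. Conclusion (c) fails by steepness. So $w_n^\epsilon\alpha_i$ has bounded height, and is constant, for each large $i$.

Take the vector $v$ of Lemma 2 for such a tail. Then $w_n^\epsilon v$ is constant. For each root $\beta\in L$ there is $c>0$ with $v\pm c\beta\in\mathcal P$. Thus $w_n^\epsilon v\pm c\,w_n^\epsilon\beta\ge0$, and $w_n^\epsilon\beta$ is bounded. Hence $w_n^\epsilon$ is constant on $L$. With (4), this proves (ii) and the claim.

Now fix $\epsilon$ and apply $w_n^\epsilon$ repeatedly, for as long as (ii) holds. By (R3) and Lemma 3(b), the successive hulls are pairwise equal or orthogonal. If one were repeated, $w_n$ would permute a cycle of them and be constant on each. That contradicts Lemma 9. So the hulls are pairwise orthogonal. Each contains a root, so there are at most $|S|$ of them and the process stops.

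Run the process first with $\epsilon=-1$. From its last chain, run it with $\epsilon=1$. We obtain a leading chain $(\alpha_i)$, with hull $L_0$ and limit $\eta$, and an integer $k\ge0$ such that:

* the spaces $L_j=w_n^jL_0$, for $0\le j\le k$, are constant and pairwise orthogonal;
* $w_n$ is constant on $L'=L_0+\dots+L_{k-1}$;
* $\omega^{-1}\alpha_i=-\infty$ and $\omega(w_n^k\alpha_i)=-\infty$ for large $i$.

Let $D$ be the clopen set of points that agree with $\omega$ on a basis of $L'$ consisting of roots. Fix $f\in C\cap D$. Lemma 8 gives, for every root $\beta$,
$$(\beta,\eta)>0\quad\Longrightarrow\quad\omega^{-1}\beta=-\infty\ \text{ and }\ \omega(f^k\beta)=-\infty.\tag{5}$$

Let $r_0$ be the reflection in a root of $L_0$, and put $r_j=f^jr_0f^{-j}$. The reflections $r_0,\dots,r_k$ commute. For $w\in C\cap D$ and $j<k$, we have $wr_j=r_{j+1}w$. Conjugation therefore telescopes:
$$(r_0\cdots r_k)\,w\,(r_0\cdots r_k)^{-1}=r_0\,w\,r_k.$$
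The right side agrees with $w$ on $L'$, because $r_k$ fixes $L'$ pointwise and $r_0$ fixes $wL'$ pointwise. So $C\cap D$ is stable under $w\mapsto r_0wr_k$.

Choose $a\in W$ with $aL_0=V_J$. Write $f^ka^{-1}=b\theta$, with $b\in W$ and $\theta\in\operatorname{Aut}(W,S)$. If $r_0=a^{-1}sa$ with $s\in J$, then $r_k=b\,\theta(s)\,b^{-1}$. Hence $Y=a(C\cap D)b$ satisfies $W_J*Y=Y$.

Finally, let $u\in W_J$ and put $\omega'=u*(a\omega b)$. For large $i$, the root $ua\alpha_i$ is positive, lies in $V_J$, and pairs positively with $ua\eta$ by Lemma 3(a). So $(\alpha_s,ua\eta)>0$ for some $s\in J$. Applying (5) to $\beta=a^{-1}u^{-1}\alpha_s$ gives
$$\omega'^{-1}\alpha_s=-\infty,\qquad\omega'\alpha_{\theta(s)}=-\infty.$$
Thus $d_{s,\theta(s)}(\omega')=-2$. As $u$ was arbitrary, $a\omega b\in F_{J,\theta}$.

### 4.4. Second case: some flat chain in $I$ has size $\kappa_n$

We prove the first alternative, with $t$ a product of commuting translations.

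Let $\mathcal A$ be the set of affine subsystems of the flat chains in $I$ of size $\kappa_n$. For $A,B\in\mathcal A$, passing to limits in (R3) gives $(\delta_A,\delta_B)\ge0$, so $(\delta_A,\delta_B)=0$. By (A2), the members of $\mathcal A$ are pairwise orthogonal. In particular $\mathcal A$ is finite.

**Step 1.** *For $A\in\mathcal A$ and $\epsilon=\pm1$, either $B_n=w_n^\epsilon A$ belongs to $\mathcal A$, or $|B_n\cap N(z_n)|$ is bounded.*

Suppose the cardinality is unbounded. Then some parallel class of $B_n$ has an unbounded number of roots in $N(z_n)$. Let $\gamma_n\prec\gamma'_n$ be two consecutive roots in the middle of these. The spacings of the classes, in units of $\delta_{B_n}$, are the same as for $A$. So
$$\operatorname{ht}\gamma_n\to\infty,\qquad |h_n(\gamma'_n)|\gg h_n(\delta_{B_n})\asymp\kappa_n,$$
using (4). Only conclusion (c) of Lemma 10 is possible. By (A2), $B_n$ is the subsystem of the flat chain given there. That chain has size $\kappa_n$, so $B_n\in\mathcal A$.

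**Step 2: Euclidean coordinates.** The reflection group $W_A$ acts as an affine Weyl group on the Euclidean space $\{p\in V_A^*:p(\delta_A)=1\}$. Its walls are the zero sets of the roots of $A$. Its translations form a full lattice $\Lambda_A$ in $H_A=(V_A/\mathbb R\delta_A)^*$. The translation $r$ by $\rho\in\Lambda_A$ satisfies
$$r^{-1}\alpha=\alpha+\rho(\alpha)\delta_A\qquad(\alpha\in A).$$

For $y\in\hat W$, define a point of this Euclidean space by
$$p_A(y)(v)=\operatorname{ht}(y^{-1}v)/\operatorname{ht}(y^{-1}\delta_A).$$
The walls separating $p_A(y)$ from $p_A(y')$ correspond to $A\cap(N(y)\triangle N(y'))$, so there are at most $\ell(y^{-1}y')$ of them. Two sequences of such points stay at bounded distance exactly when boundedly many walls separate them. Since $w_n^{\pm1}z_n=z_ng^{\pm1}$, we obtain
$$p_A(w_n^{\pm1}z_n)=p_A(z_n)+O(1).\tag{6}$$

Put $H=\bigoplus_{A\in\mathcal A}H_A$ and $\Lambda=\bigoplus_{A\in\mathcal A}\Lambda_A$. Define $\xi_n,\nu_n,\nu'_n\in H$ by
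$$\xi_{n,A}=p_A(z_n)-p_A(1),\qquad\nu_{n,A}=p_A(w_n^{-1})-p_A(1),\qquad\nu'_{n,A}=p_A(w_n)-p_A(1).$$
Each $\xi_{n,A}$ is unbounded, because $A\cap I$ is infinite. Define a linear map $R:H\to H$ by
$$(R\tau)_A=\begin{cases}\tau_A-\tau_{w_nA}\circ w_n&\text{if }w_nA\in\mathcal A,\\ \tau_A&\text{otherwise.}\end{cases}$$
It preserves $\Lambda$. It is constant in $n$, being determined by maps between finite sets of parallel classes. We claim that
$$\nu_n=R\xi_n+O(1),\qquad\qquad \nu'_{n,A}=\xi_{n,A}+O(1)\ \text{ if }w_n^{-1}A\notin\mathcal A.\tag{7}$$

By (6), we have $\xi_{n,A}-\nu_{n,A}=p_A(w_n^{-1}z_n)-p_A(w_n^{-1})+O(1)$. If $w_nA\in\mathcal A$, the difference on the right equals $\xi_{n,w_nA}\circ w_n$. Otherwise it is bounded by Step 1, since $|w_nA\cap N(z_n)|$ walls separate the two points. The assertion about $\nu'_n$ follows in the same way.

Moreover, **$\nu_n$ is unbounded**. Suppose not. Then (7) forces $w_n$ to permute $\mathcal A$. We also have
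$$\operatorname{ht}(w_n\alpha)=\big(p_A(1)(\alpha)+\nu_{n,A}(\alpha)\big)\operatorname{ht}(w_n\delta_A)\qquad(\alpha\in A).\tag{8}$$
So $w_n$ would be constant on each $V_A$, contradicting Lemma 9.

**Step 3: choosing the translations.** Give a real sequence the *asymptotic sign* $+$, $0$ or $-$ according as it tends to $+\infty$, is bounded, or tends to $-\infty$.

Consider the finitely many linear forms $\tau\mapsto\tau_A(\alpha)$ and $\tau\mapsto(R\tau)_A(\alpha)$ on $H$, where $A\in\mathcal A$ and $\alpha\in A$. Each has discrete image on $\Lambda$, so its kernel is rational. Let $H_0$ be the common kernel of those forms that are bounded on $\xi_n$. Then $\xi_n$ stays at bounded distance from $H_0$, and hence from the full lattice $\Lambda\cap H_0$ of $H_0$.

Take a nearest point of this lattice for a suitable $n$. We obtain $\tau\in\Lambda$ such that, by (7), for all $A\in\mathcal A$ and $\alpha\in A$:

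* the sign of $(R\tau)_A(\alpha)$ is the asymptotic sign of $\nu_{n,A}(\alpha)$;
* if $w_n^{-1}A\notin\mathcal A$, the sign of $\tau_A(\alpha)$ is the asymptotic sign of $\nu'_{n,A}(\alpha)$.

In particular $R\tau\ne0$.

**Step 4.** *Let $r\in W_A$ be the translation by $\rho$. Suppose that the sign of $\rho(\alpha)$ is the asymptotic sign of $\nu_{n,A}(\alpha)$ for every $\alpha\in A$. Then $\omega r=\omega$, and $d_{1,r}(\omega)<0$ unless $r=1$.*

Assume $\rho\ne0$. By (8) and $\operatorname{ht}(w_n\delta_A)\ge1$, a root $\alpha\in A$ with $\rho(\alpha)\ne0$ has $\omega\alpha=\pm\infty$, with the sign of $\rho(\alpha)$. In particular $\omega$ sends a whole parallel class to $-\infty$. By Lemma 8, a root $\gamma$ with $(\gamma,\delta_A)\ne0$ has $\omega\gamma=\pm\infty$, with sign opposite to that of $(\gamma,\delta_A)$.

The translation $r$ preserves these two signs. By (A1), it fixes all remaining roots. Hence $\omega r\gamma=\omega\gamma$ for every root $\gamma$. Also $r$ fixes every root on which $\omega$ is finite, so $r^{-1}\omega^{-1}\gamma=\omega^{-1}\gamma$. Thus $\omega r=\omega$.

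Next,
$$d_{1,r}(\omega)=\sum_{\gamma\in N(r)}\operatorname{sign}(\omega\gamma).$$
A root of $N(r)\cap A$ has $\rho(\gamma)<0$, so it contributes $-1$. There is at least one such root. Roots orthogonal to $A$ do not occur in $N(r)$.

For the other roots, put $\Theta=\{\gamma\in\Phi:(\gamma,\delta_A)>0\}$. This set is $r$-stable, and $\Theta\cap\Phi^+$ is finite by (A1). Their total contribution is
$$|\Theta\cap\Phi^-\cap r\Phi^+|-|\Theta\cap\Phi^+\cap r\Phi^-|=|\Theta\cap r\Phi^+|-|\Theta\cap\Phi^+|=0.$$
This proves Step 4.

**Step 5: conclusion.** Let $t_A,r_A\in W_A$ be the translations by $\tau_A$ and $(R\tau)_A$. They all commute. Put $t=\prod_{A\in\mathcal A}t_A$. Moving past $w_n$ those factors $t_A^{-1}$ with $w_n^{-1}A\in\mathcal A$ gives
$$t^{-1}w_nt=\Big(\prod_{A:\ w_n^{-1}A\notin\mathcal A}t_A^{-1}\Big)\;w_n\;\Big(\prod_{A\in\mathcal A}r_A\Big).$$

By Step 4, each factor on the right of $w_n$ fixes $\omega$ and has nonpositive length change there. Step 4 applied to the sequence $w_n^{-1}$ gives the same for each factor on the left. At least one $r_A$ is nontrivial. Therefore $t^{-1}\omega t=\omega$ and $d_{t^{-1},t}(\omega)<0$, that is, $\omega\in F_t$.

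This completes the proofs of Proposition 7 and Theorem A. ∎

## 5. The Marberg–White series

Let $\sigma^2=1$ and $J\subseteq S$. In this section $s$ is an indeterminate. By Lusztig's identity [Lu], the series defined in [MW] is
$$L^J_{W,\sigma}(s,q)=\sum_w q^{\ell(w)}\Big(s\,\frac{1-q}{1+q}\Big)^{\ell^\sigma(w)}\frac{P_{W_J}(q^2)}{F_{W_K,\diamond}(q)}.$$
Here $w$ runs over the elements with $\sigma(w)=w^{-1}$ that are minimal in $wW_J$. The automorphism $\diamond$ is $x\mapsto w\sigma(x)w^{-1}$, and $K=J\cap J^\diamond$. The twisted absolute length $\ell^\sigma$ is constant on twisted classes. For $\sigma=1$ it is the dimension of the $(-1)$-eigenspace.

Let $W_0$ be an irreducible finite Weyl group, with generators $S_0$ and affine Weyl group $\tilde W$. Then
$$T_{\tilde W}(s,q)=\frac{P_{\tilde W}(q)}{P_{\tilde W}(q^2)}\,L^{S_0}_{\tilde W,1}(s,q)\in\mathbb Z[[s,q]].$$

*Proof of Theorem C.* Twisted involutions form finitely many twisted classes, since each class contains the longest element of a finite standard parabolic subgroup (see [dM2, §6]). The set $K$ and the action of $\diamond$ on it are determined by which of the equations $w\alpha_{\sigma(a)}=\pm\alpha_b$, for $a,b\in J$, hold. So $L^J_{W,\sigma}$ is a finite $\mathbb Q(q)[s]$-linear combination of series covered by Theorem A. This proves rationality.

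Polynomiality in type $A$ is the main theorem of [MW]. For the converse, let $W_0$ have rank $n$, longest element $w_0$ and coroot lattice $Q^\vee$. Write the sum of its positive roots as $2\varrho=\sum_i c_i\alpha_i$. Let $O$ be a set of representatives for the orbits of $-w_0$ on the simple roots, and put $r=|O|$. Let $t_r(q)$ be the coefficient of $s^r$ in $T_{\tilde W}$. We compute its limit as $q\to1^-$.

The double cosets $W_0\backslash\tilde W/W_0$ are indexed by the dominant $\chi\in Q^\vee$. The minimal element of a coset is an involution exactly when $-w_0\chi=\chi$. Its length is $\langle2\varrho,\chi\rangle+O(1)$. These $\chi$ lie in an $r$-dimensional simplicial cone, spanned by the orbit sums of the fundamental coweights.

Every term of $t_r$ carries the factor $(1-q)^r$. So the proper faces of the cone contribute $O(1-q)$.

For $\chi$ in the interior, the minimal element is $w_0$ followed by translation by $\chi$. It has length $\langle2\varrho,\chi\rangle-\ell(w_0)$, absolute length $r$, and $K=\varnothing$. Let $e\geq 1$ be the index of $\{\chi\in Q^\vee:-w_0\chi=\chi\}$ in the lattice spanned by the orbit sums. There are $n-r$ orbits of size two, so
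$$(1-q)^r\sum_{\chi\text{ interior}}q^{\langle2\varrho,\chi\rangle}\longrightarrow\frac1{e\,2^{n-r}\prod_{i\in O}c_i}.$$
Bott's formula gives $P_{\tilde W}(q)/P_{\tilde W}(q^2)\to2^n$. Therefore
$$\lim_{q\to1^-}t_r(q)=\frac{|W_0|}{e\prod_{i\in O}c_i}.\tag{9}$$

The tables in [Bo] give the following values.

| Type | $\prod_{i\in O}c_i$ | Order of $W_0$ |
|---|---|---|
| $B_n$, $n\ge2$ | $n\,(2n-1)!$ | $2^nn!$ |
| $C_n$, $n\ge2$ | $(2n)!/2$ | $2^nn!$ |
| $D_n$, $n\ge4$ | $\ge(2n-2)!/2$ | $2^{n-1}n!$ |
| $G_2$ | $60$ | $12$ |
| $F_4$ | $443520$ | $1152$ |
| $E_6$ | $443520$ | $51840$ |
| $E_7$ | $\ge27^7$ | $2903040$ |
| $E_8$ | $\ge58^8$ | $696729600$ |

Outside type $A$, the limit (9) thus lies strictly between $0$ and $1$. Since $t_r\in\mathbb Z[[q]]$, it cannot be a polynomial. ∎

Positivity also fails. In type $\tilde C_2$, only interior $\chi$ contribute to the coefficient of $s^2$. Their minimal elements have length series $q^6/((1-q^4)(1-q^6))$, which gives
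$$t_2(q)=\frac{q^6}{1+q+q^2}=q^6-q^7+q^9-\cdots.$$
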